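# The greedy 5/2-power-free word needs a fourth letter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guay-Paquet and Shallit observed in 2009 that the first million letters of the lexicographically least word over ℕ avoiding all exponents ≥ 5/2 lie in {0,1,2}. Whether this holds forever has remained open. We show that it does not: the first 3 occurs at position 767,195,407. We also prove two general bounds. For every real α ≥ 3, the least word avoiding exponents ≥ α has at least ⌈α⌉−1 distinct letters. For every α > 1, its i-th letter is at most 2 log_α i.

## 1. Introduction

A word of length n with period p is a power of exponent n/p. For real α > 1, let w_{≥α} and w_{>α} be the lexicographically least infinite words over ℕ = {0,1,…} with no factor of exponent ≥ α and > α, respectively. For rational α, let w_α be the least word with no factor of exponent exactly α. Each of these words is produced greedily, by always appending the least permitted letter. Positions are numbered from 1.

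**Previous results.** Guay-Paquet and Shallit [2] determined w_{≥2} and w_{>2} and noted that their proofs extend to all integer exponents. These words use infinitely many letters. They remarked that for fractional exponents it is unclear whether infinitely many letters are needed, since the first 10⁶ letters of w_{≥5/2} lie in {0,1,2}.

Rowland and Shallit [4] determined w_{3/2} and w_{≥3/2} and raised the 5/2 problem again. Pudwell and Rowland [3] determined w_α for many rational α, and proved that its i-th letter is always O(√i) [3, Theorem 9]. Rowland and Stipulanti [5] determined w_{5/4}, and list as open whether w_{≥5/2} is a word over {0,1,2}. I know of no later progress on that question, and of no earlier lower bound on the alphabet that grows with a non-integer exponent.

**New results.**

**Theorem 1.** The word w_{≥5/2} is not a word over {0,1,2}. Its first 3 is at position 767,195,407.

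**Theorem 2.** Let α ≥ 3 be real. Take either w = w_{≥α} and m = ⌈α⌉−1, or w = w_{>α} and m = ⌊α⌋. Then every letter n < m occurs in w, and the prefix preceding its first occurrence is a palindrome.

Thus, although larger exponents are easier to avoid, the number of letters the greedy algorithm needs tends to infinity with α. The analogous palindromic property of w_{>2} was found in [2].

**Theorem 3.** For every α > 1, the i-th letter of each of w_{≥α}, w_{>α} and w_α is at most 2 log_α i.

For an integer α, the letter n first occurs in w_α at position αⁿ. So Theorem 3 is sharp up to the factor 2.

The proof of Theorem 1 describes the whole prefix by a table of 70 rows. The tables were computed by hand and have not been machine-checked. Checking them takes only comparisons of short words and integer arithmetic. This paper does not decide whether w_{≥5/2} has a finite alphabet, nor the k-regularity questions of [3,5].

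**Conventions.** A word is *free* if it has no forbidden factor. A letter c is *blocked* after u if uc has a forbidden suffix. A letter of a word is *forced* if all smaller letters are blocked at its position. A free word in which every letter is forced is a prefix of the greedy word.

We use the theorem of Fine and Wilf [1]: a word with periods p and q and length at least p+q has period gcd(p,q).

## 2. Proof of Theorem 3

Suppose w_i = n ≥ 1. For each c < n, the word w_1⋯w_{i−1}c has a suffix with some period p_c and length at least αp_c. Since w_{i−p_c} = c, these n periods are distinct.

Suppose three of them satisfy p < p′ < p″ < αp. Put k = ⌈αp⌉−p−1 and v = w_{i−k}⋯w_{i−1}. The word v occurs immediately before each of the positions i−p, i−p′ and i−p″. So v has the periods d = p′−p and d′ = p″−p′.

Since d+d′ ≤ k, the word v has period gcd(d,d′). Therefore

w_{i−p′} = v_{k+1−d} = v_{k+1−d′} = w_{i−p″}.

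This is a contradiction, because p′ and p″ belong to different letters.

So, listed in increasing order, the periods grow by a factor of at least α every two steps. Hence i ≥ α·α^{⌊(n−1)/2⌋} ≥ α^{n/2}. ∎

## 3. Proof of Theorem 2

The idea is a conservation law that compares how far a word is from being greedy when read forwards and when read backwards.

Let f(p) be the least forbidden length for period p. Thus f(p) = ⌈αp⌉ for w_{≥α} and f(p) = ⌊αp⌋+1 for w_{>α}. In both cases f(p)−1 ≥ mp.

A factor of a free word is *tight* if, for some p, it has period p and length f(p)−1. It blocks one letter on its right and one on its left, namely the letters that continue its period.

**Lemma 4.** Distinct tight suffixes of a free word u block distinct letters on the right. The same holds for tight prefixes on the left.

*Proof.* Suppose suffixes with periods q < p both block c. Appending c gives forbidden words Q and P, where Q is a suffix of P. If f(q) ≤ f(p)−p, then Q also occurs p places earlier, inside u, which is impossible.

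Otherwise f(q) > 2p > p+q. Then Q, and hence P, has period d = gcd(p,q) < p. Deleting the last letter of P leaves a factor of u with period d and length at least f(d), which is again impossible. ∎

For a free word u, define:

- l(u) and r(u), the numbers of tight prefixes and tight suffixes;
- τ(u), the number of occurrences of tight factors;
- Φ(u), the number of pairs (i,c) such that c < u_i and u_1⋯u_{i−1}c is free;
- Ψ(u), the value of Φ on the reversal of u.

Then Φ(u) = 0 exactly when u is a prefix of w.

Call u *good* if every letter adjacent to an occurrence of a tight factor is larger than the letter that this factor blocks there. Factors of good words are good.

**Lemma 5.** If u is good, then Φ(u)+l(u) = Ψ(u)+r(u). If η(u) denotes this common value, then η(v) ≤ η(u) for every factor v of u.

*Proof.* There are Σu_i pairs (i,c) with c < u_i. By Lemma 4 and goodness, those not counted by Φ correspond bijectively to the tight occurrences that are not suffixes. Together with the mirror statement, this gives

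Σu_i = Φ(u)+τ(u)−r(u) = Ψ(u)+τ(u)−l(u). (1)

This proves the identity. Appending a letter cannot decrease Φ or l, and prepending one cannot decrease Ψ or r. This proves the inequality. ∎

**Lemma 6.** Every prefix u of w with l(u) < m is good.

*Proof.* First consider a tight word v of period p that blocks b on its right, and suppose vc is free for some c < b. For 1 ≤ j ≤ m, position |v|+1−jp of v carries b. The part of v before that position is a suffix of v, so c may follow it. Hence Φ(v) ≥ m. Symmetrically, Ψ(v) ≥ m if the left neighbour of v is smaller than the letter blocked there.

Now let u = u′c be a shortest counterexample to the lemma. Then u′ is good. If a tight suffix v of u′ blocks a letter larger than c, we get the contradiction

m ≤ Φ(v) ≤ η(v) ≤ η(u′) = l(u′) < m.

So the only violations of goodness come from k ≥ 1 tight suffixes of u whose left neighbours are too small. The count (1) becomes τ(u)−r(u) = Ψ(u)+τ(u)−l(u)−k. Since k ≤ r(u), it gives Ψ(u) ≤ l(u) < m. But each of these suffixes v gives Ψ(u) ≥ Ψ(v) ≥ m, a contradiction. ∎

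*Proof of Theorem 2.* Suppose l(u) < m for all prefixes u of w. Then all factors of w are good and have η < m. The letter following a prefix u is at most r(u) ≤ η(u), so the alphabet of w is finite.

By compactness, there is a uniformly recurrent infinite word y all of whose factors occur in w. Choose a factor of y that maximizes η, and choose k such that it occurs in every factor of y of length k. By Lemma 5, η is constant on the factors of y of length at least k.

Let uc be a factor of y with |u| = k. Since η(uc) = η(u), we have Φ(uc) = Φ(u). So c is the least letter permitted after u. Each letter of y is therefore determined by the preceding k letters. This makes y eventually periodic, although y is free.

Hence some prefix u has l(u) ≥ m. By Lemma 4, at least m distinct letters are blocked on its left, and they all occur in u. A letter appears in w only after all smaller letters have appeared, so 0,…,m−1 all occur.

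Finally, let u be the prefix before the first occurrence of n < m. It uses only letters below n, so l(u) ≤ n < m, and u is good. Also r(u) ≥ n. Thus Ψ(u) = l(u)−r(u) ≤ 0. The reversal of u is therefore a prefix of w, so it equals u. ∎

## 4. A description of the prefix of w_{≥5/2}

From now on f(p) = ⌈5p/2⌉, and lcs denotes the length of the longest common suffix. We construct a word z of length 767,195,407 whose only 3 is its last letter. Section 5 shows that every letter of z is forced, and Section 6 shows that z is free.

### 4.1 Blocks

We cut words into *blocks* after each letter ≥ 2. Put

x = 001001011, y = 0010011, t = 001011.

The greedy word begins with the block a = xyy2, of length 24.

To *raise* position j of a block, keep its first j−1 letters. Replace the j-th letter by the least larger letter that keeps this word free. Then continue greedily, with no left context, until a letter ≥ 2 has been written. The result is a free block that depends only on the first j letters.

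We name the following blocks.

- Raising position j ≠ 11 of a, for j ≤ 23, gives [j].
- Raising position 11 of a gives e = x01001002, of length 17.
- Raising position j of e, for 11 ≤ j ≤ 16, gives e_j.
- Raising position 2 of [2] gives d = 02.

Blocks other than a and e are *special*. Put E = aae and H = EEa. The seven blocks of H end at positions 24, 48, 65, 89, 113, 130 and 154.

**Table 1.** The special blocks. The last column is explained below.

| B | word | length | lcs(B,a) | lcs(B,e) | σ(B) |
|---|---|---|---|---|---|
| [1] | 1yy002 | 18 | 1 | 4 | H[5] |
| [2] | 01001002 | 8 | 1 | 8 | H[1] |
| [3] | 002 | 3 | 1 | 3 | H[6] |
| [4] | 0011y0010012 | 18 | 2 | 1 | aa[10] |
| [5] | tyy2 | 21 | 21 | 1 | a[15] |
| [6] | 001002 | 6 | 1 | 6 | H[3] |
| [7] | yy00112 | 19 | 6 | 1 | aa[6] |
| [8] | 00100102 | 8 | 1 | 2 | H[7] |
| [9] | 001001012 | 9 | 2 | 1 | aa[10] |
| [10] | x2 | 10 | 4 | 1 | aa[8] |
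| [12] | x002 | 12 | 1 | 4 | H[5] |
| [13] | x0011002 | 16 | 1 | 4 | H[5] |
| [14] | xt01001002 | 23 | 1 | 15 | EE[18] |
| [15] | x001002 | 15 | 1 | 7 | H[2] |
| [16] | x0010012 | 16 | 2 | 1 | aa[10] |
| [17] | xy2 | 17 | 11 | 1 | aa[1] |
| [18] | xy01001002 | 24 | 1 | 11 | EE[22] |
| [19] | xy002 | 19 | 1 | 4 | H[5] |
| [20] | xy00112 | 21 | 6 | 1 | aa[6] |
| [21] | xytyy2 | 37 | 22 | 1 | a[14] |
| [22] | xy001002 | 22 | 1 | 7 | H[2] |
| [23] | xy0010012 | 23 | 2 | 1 | aa[10] |
| e₁₁ | x02 | 11 | 1 | 2 | H[7] |
| e₁₂ | x0112 | 13 | 4 | 1 | aa[8] |
| e₁₃ | x0102 | 13 | 1 | 2 | H[7] |
| e₁₄ | x01002 | 14 | 1 | 5 | H[4] |
| e₁₅ | x010011ytyy2 | 43 | 22 | 1 | a[14] |
| e₁₆ | x01tyy2 | 32 | 23 | 1 | a[13] |
| d | 02 | 2 | 1 | 2 | H[7] |

### 4.2 The default rule

After a special block B, start writing aaa⋯. Since f(24) = 60, the letter at position 60−lcs(B,a) is blocked, and we raise it. If lcs(B,a) ≥ 2, this produces a special block.

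Otherwise it produces aae = E. Since lcs(e,a) = 1, the process repeats and writes EEE⋯. As f(65) = 163, the letter at position 163−lcs(B,e) is blocked, and raising it produces a special block.

In both cases, let σ(B) be the word written after B, up to and including the new special block. By construction, **every letter of σ(B) is forced after B**.

This *default rule* has exactly two cycles:

F₁₅ = H[2] H[1] H[5] a[15], of length 548, and G₆ = H[3] H[6], of length 317.

We write F_j and G_j for their rotations ending in [j]. We also abbreviate four default continuations:

- U = H[7] aa[6], of length 227;
- U′ = aa[8] U, of length 283;
- V = aa[10] U′, of length 341;
- W = a[14] EE[18] EE[22], of length 353.

### 4.3 The rows

Each row of Table 2 has a *base* Z and a number λ, and defines a word in three steps.

1. Copy ZZZ⋯ up to position f(|Z|)−λ.
2. Raise that position within its block. This gives the row's *new block*.
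3. Append the row's *tail*.

The rows form groups, and the name of a group denotes the concatenation of its rows. A subscript denotes the rotation beginning with that row. For example, P₁₃ is the concatenation of rows 13, 14, 11, 12.

| group | rows | length |
|---|---|---|
| K | 1 | 1676 |
| M | 2–3 | 5034 |
| N | 4 | 12857 |
| O | 5–10 | 102682 |
| P | 11–14 | 333644 |
| Q | 15 | 256694 |
| R | 16–19 | 1478470 |
| S | 20–29 | 5496177 |
| T | 30–41 | 44303793 |
| L | 42 | 1393 |
| Y | 43–50 | 124826968 |

Rows 51–70 form the last group. **The word z is aa[12] followed by rows 51–70.** Its length is 767,195,407.

In Table 2, "place" locates the raised letter in a copy of K, M or V. A bare number locates it in the base itself. The column "before" shows the text preceding the new block, back to the last special block. Daggers are explained after the table.

**Table 2.**

| row | base | λ | place | before | new | tail | length |
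|---|---|---|---|---|---|---|---|
| 1 | F₁₅ | 9 | 265 | [2]Ea | [14] | EE[18] EE[22] | 1676 |
| 2 | G₆ | 31 | 128 | [6]Eaa | e₁₅ | W | 1143 |
| 3 | K | 354 | K 484 | [1]EE | [20] | aa[6] | 3891 |
| 4 | M | 69 | K 1305 | [2]a | [23] | V | 12857 |
| 5 | N | 358 | M 1037 | [18]a | [22] | | 31785 |
| 6 | K | 23 | K 815 | [2]Ea | [16] | V | 4508 |
| 7 | N | 351 | M 1044 | [18]aa | [5] | | 31808 |
| 8 | F₅ | 46 | 228 | [2]a | [3] | | 1324 |
| 9 | G₃ | 35 | 124 | [3]Eaa | e₁₁ | U | 985 |
| 10 | N | 230 | K 22 | [22] | [22] | [4]† V | 32272 |
| 11 | M₃ | 384 | K 457 | [1]Eaa | [10] | U′ | 12484 |
| 12 | N | 342 | M 1053 | [18]aa | e₁₄ | H[4] V | 32314 |
| 13 | O | 360 | K 688 | [15]EE | [10] | U′ | 256628 |
| 14 | N | 294 | M 1101 | [18]Ea | [21] | W | 32218 |
| 15 | O | 366 | K 682 | [15]EE | [4] | V | 256694 |
| 16 | P | 391 | M 1060 | [18]E | [4] | V | 834074 |
| 17 | Q | 435 | K 1162 | [15]E | [1] | | 641317 |
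| 18 | F₁ | 19 | 255 | [15]a | [17] | [15]† | 1366 |
| 19 | F₁₅ | 26 | 248 | [2]E | [21] | W | 1713 |
| 20 | N | 344 | M 1051 | [18]aa | e₁₂ | U′ | 32083 |
| 21 | N | 288 | M 1107 | [18]Eaa | [3] | | 31855 |
| 22 | G₃ | 28 | 131 | [3]EE | [1] | | 782 |
| 23 | R₁₈ | 90 | M 1055 | [18]aa | e₁₆ | a[13] | 3696141 |
| 24 | F₁ | 8 | 266 | [15]aa | [4] | V | 1717 |
| 25 | P₁₃ | 384 | K 606 | [15]aa | [10] | U′ | 834009 |
| 26 | P₁₂ | 348 | M 730 | [6]Ea | [7] | aa[6] | 833828 |
| 27 | N | 168 | K 84 | [22]E | [19] | | 31975 |
| 28 | F₁ | 13 | 261 | [15]a | [23] | V | 1698 |
| 29 | N | 395 | M 1000 | [18] | [9] | V | 32089 |
| 30 | O₇ | 358 | K 1190 | [15]Ea | [5] | a[15] E[3]† [2]† | 256478 |
| 31 | F₂ | 9 | 265 | [1]Ea | [4] | V | 1716 |
| 32 | P₁₃ | 452 | K 538 | [5]a | [5] | [22]† | 833696 |
| 33 | O₆ | 43 | V 157 | [8]a | [19] | | 256662 |
| 34 | S₂₈ | 20 | K 658 | [15]Ea | [21] | W | 13740792 |
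| 35 | P | 486 | M 965 | [14]Eaa | e₁₅ | a[14] Ea[7]† aa[6] | 833861 |
| 36 | N | 177 | K 75 | [22]E | [10] | U′ | 32249 |
| 37 | P₁₄ | 365 | M 1140 | [18]EE | [19] | | 833745 |
| 38 | S₂₈ | 91 | K 587 | [15]a | [15] | [19]† | 13740371 |
| 39 | S₂₈ | 26 | K 652 | [15]Ea | [15] | | 13740417 |
| 40 | F₁₅ | 40 | 234 | [2]E | [7] | aa[6] | 1396 |
| 41 | N | 74 | K 178 | [2] | [16] | V | 32410 |
| 42 | F₁ | 43 | 231 | [15] | [17] | aa[1] | 1393 |
| 43 | N | 236 | K 16 | [22] | [16] | V | 32248 |
| 44 | T | 364 | K 573 | [15]a | [1] | | 110759136 |
| 45 | F₁ | 49 | 225 | [15] | e | EE[15]† | 1472 |
| 46 | F₁₅ | 16 | 258 | [2]Ea | [7] | aa[6] | 1420 |
| 47 | N | 170 | K 82 | [22]E | [17] | aa[1] | 32039 |
| 48 | L | 90 | 607 | [1]aa | e₁₁ | U | 3620 |
| 49 | O₁₀ | 290 | M 888 | [14]aa | [3] | | 256415 |
| 50 | S₂₂ | 66 | K 689 | [15]EE | e | [8]† U | 13740618 |
| 51 | F₁ | 6 | 268 | [15]aa | [6] | | 1364 |
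| 52 | M | 55 | K 1319 | [2]aa | e₁₃ | U | 12757 |
| 53 | N | 231 | K 21 | [22] | [21] | W | 32281 |
| 54 | R | 397 | M 1038 | [18]a | [23] | V | 3696119 |
| 55 | N | 396 | M 999 | [18] | [8] | U | 31974 |
| 56 | Y | 246 | K 1166 | [15]E | [5] | | 312067190 |
| 57 | F₅ | 22 | 252 | [2]aa | [3] | | 1348 |
| 58 | S₂₂ | 59 | K 696 | [15]EE | [18] | EE[22] | 13740542 |
| 59 | K | 313 | K 525 | [5] | [16] | V | 4218 |
| 60 | O₇ | 378 | K 1170 | [15]E | [9] | V | 256668 |
| 61 | S | 361 | K 156 | [22]H | d | U | 13740309 |
| 62 | N | 229 | K 23 | [22] | [23] | V | 32255 |
| 63 | N | 365 | M 1030 | [18]a | [15] | | 31778 |
| 64 | T₄₀ | 50 | M 432 | [6]Eaa | [2] | | 110759439 |
| 65 | F₂ | 33 | 241 | [1]E | [4] | V | 1692 |
| 66 | Q | 428 | K 1169 | [15]E | [8] | U | 641534 |
| 67 | Y | 253 | K 1159 | [15]aa | e₁₅ | W | 312067548 |
| 68 | M₃ | 451 | K 390 | [1]aa | [8] | U | 12361 |
| 69 | N | 284 | M 1111 | [18]Eaa | [7] | aa[6] | 31925 |
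| 70 | N | 98 | K 154 | [22]EE | xyy3 | | 32045 |

Tails follow the default rule, which after a new block e writes EEE⋯. The exceptions are the daggered blocks. Each arises by raising a letter that would complete a short forbidden power.

Table 3 lists these powers. In each sum, the first term counts the letters taken from the first displayed block. The last term is the position raised in the daggered block.

**Table 3.**

| row | text before the daggered block | period p | length f(p) |
|---|---|---|---|
| 10 | e [22]² | 22 | 7+44+4 = 55 |
| 18 | a [17] | 17 | 11+17+15 = 43 |
| 30 | e (Ea[5]a[15])² E | 149 | 7+298+65+3 = 373 |
| 30 | e [3] | 3 | 3+3+2 = 8 |
| 32 | e (a[5])² | 45 | 1+90+22 = 113 |
| 35 | [6] (Eaa e₁₅ a[14])² Ea | 203 | 6+406+89+7 = 508 |
| 38 | [5] (a[15])² | 39 | 1+78+19 = 98 |
| 45 | [15] eEE | 65 | 1+147+15 = 163 |
| 50 | a ee | 17 | 1+34+8 = 43 |

### 4.4 Facts read from Table 2

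The *predecessor* of a row is the previous row of its group, taken cyclically. The exception is row 51, whose predecessor is aa[12].

**(A)** For each row, its predecessor and its base end in special blocks with the same σ, and their longest common suffix has length exactly λ.

**(B)** If the base of row r begins with row r′, then λ_r > λ_{r′}.

A *transition* is a sequence of blocks BgC, where B and C are special and the *gap* g consists of blocks a and e. It is *default* if gC = σ(B), and *marked* otherwise.

**(C)** The marked transitions are those ending in the special new blocks and the daggered blocks of Table 2. They are pairwise distinct, so each identifies its row.

To verify a place, subtract row lengths from f(|Z|)−λ until the position falls within a row, and repeat inside that row's base. The following landmarks then give the columns "before" and "new".

- In K, the blocks [2], [1], [5], [15] end at 162, 334, 509, 548, and again 548 letters later. Then [2], [14], [18], [22] end at 1258, 1370, 1524, 1676.
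- In M, the blocks [3], [6], [3], [6], e₁₅, [14], [18], [22] end at 157, 317, 474, 634, 790, 837, 991, 1143. Copies of K follow.

For example, the position raised in row 56 is

312067174 = 2|Y| + 32248 + |T| + 16789199 + 98507 + 837153 + |Q| + 70410 + |N| + 2|M| + 1143 + 1166.

The numerical summands before 1166 are the lengths of row 43; rows 30–37; rows 28, 29, 20–22; rows 18, 19, 16; rows 5–9; and row 2.

For row 70, the predecessor ends in aa[7]aa[6], while N ends in ea[7]aa[6]. So λ = 1+24+19+54 = 98, and

f(|N|)−98 = 32045 = 2|N| + |M| + 1143 + 154.

Position 154 of K is the final 2 of H. Raising it produces the 3.

## 5. Every letter of z is forced

Expand z recursively into rows, by expanding the copied part of each row whose base is a group. Each resulting *occurrence* of a row is either complete or *interrupted*. In the second case, z agrees with the row until it has a larger letter, which was raised by an enclosing row.

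**Lemma 7.** For every occurrence of a row with base Z and number λ, the preceding text has lcs exactly λ with Z. That text ends in a special block with the same σ as the last block of Z.

*Proof.* Use induction on the depth of the expansion. If the occurrence follows its predecessor, this is (A). Otherwise it begins an enclosing row, whose base ends with that predecessor. By induction and (B), the preceding text agrees with the predecessor in at least its last λ+1 letters, and their last blocks have the same σ. Now apply (A). ∎

Align the periodic word ⋯ZZZ⋯ with the start of the occurrence. Call the maximal interval around this point on which z agrees with it the *run* of the occurrence. By Lemma 7, the run starts λ letters before the occurrence. It ends just before the raised letter or the interruption, whichever comes first. Hence

**the run has length at most f(|Z|)−1, with equality if the raised position is reached.** (2)

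Since all modifications increase a letter, we also have:

**after a special block B, z either continues with σ(B) or first differs from σ(B) by a larger letter.** (3)

**Proposition 8.** Every letter of z is forced.

*Proof.* This holds for the prefix aa[12], since f(24) = 60. We show by induction on the row number that, in every occurrence, the row's own letters are forced up to and including the position of any interruption.

The letters of ZZZ⋯ are forced up to and including the position to be raised. This follows from the induction hypothesis if Z is a group, and from Lemma 7 and the default rule if Z is F_j or G_j.

At the raised position, the periodic letter is itself blocked, by (2). The definition of raising then shows that the rest of the new block is forced. The tail is forced by the default rule and Table 3. ∎

## 6. The word z is free

Suppose z has a forbidden factor, and choose one with least period p. Extend it to a maximal interval I with period p, so that |I| ≥ 5p/2.

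Every letter of I occurs in it at least twice, so I does not contain the 3. Blocks are free, so I contains a 2. Its period is therefore a cyclic sequence of k ≥ 1 blocks, which is primitive by the choice of p.

Call a block *complete* if both it and the preceding 2 lie in I. Since I contains at least 2k letters 2, it has at least 2k−1 complete blocks.

Suppose it has exactly 2k−1. They form a word uCu, where C is a block and p = |uC|. Fewer than |C| letters of I follow uCu, so more than p/2 letters of I precede it. These letters form a common suffix of C and the block C′ before uCu. Hence in this situation

**lcs(C′,C) > p/2 and |u| < |C|.** (4)

### Case 1: the period contains no special block

All complete blocks lie in one gap, or in the initial aa. Every gap is a prefix of H = aaeaaea, except for eEE in row 45 and EEe in row 50.

If k = 2, the complete blocks must be aea, since eae does not occur. This contradicts |u| < |C|.

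If k ≥ 3, then p ≥ 58 > 2|a|, so (4) cannot hold. The gap therefore contains the square of a sequence of k blocks. This forces the period to be a rotation of E.

It remains to exclude the periods e, a and E.

The first e in a sequence of e's follows a or [15], and both have lcs at most 7 with e. So by (4), the period e requires ee. This occurs only in row 50, where Table 3 gives |I| ≤ 42 < f(17).

The default rule breaks the periods a and E no later than the letter that would complete a forbidden power. By (3), z breaks them no later than that. The initial aa[12] also breaks the period a in time. The only further occurrence of the period E is in row 45, where Table 3 gives |I| ≤ 162 < f(65).

### Case 2: some special block C of the period is complete only once

Here the complete blocks form uCu, and (4) holds with C′ ≠ C.

*Suppose u is empty.* By Tables 1 and 2, the pairs C′C of distinct adjacent blocks, with C special and lcs(C′,C) > |C|/2, are those below. The length of I is lcs(C′,C), plus |C|, plus the length of the common prefix of C and the next block.

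| C′C | next block | length of I | f(p) |
|---|---|---|---|
| a[5] | a, [16] or [22] | 21+21+4 = 46 | 53 |
| a[17] | [15] | 11+17+14 = 42 | 43 |
| a[21] | a | 22+37+20 = 79 | 93 |
| a e₁₅ | a | 22+43+10 = 75 | 108 |
| a e₁₆ | a | 23+32+10 = 65 | 80 |
| e[3] | [2] | 3+3+1 = 7 | 8 |

In each line I is too short.

*Suppose u contains a.* Then |C| > 24, so C is [21], e₁₅ or e₁₆. These blocks are always followed by σ(C), which consists of a and one special block and is longer than C. Thus u = a and p ≥ 56. By Table 2, C′ is a or e. So lcs(C′,C) ≤ 23, contrary to (4).

*Suppose u is nonempty and contains no a.* Then C is directly followed by a shorter block other than a. This happens only in rows 10, 18, 29, 43, 55 and 59. There u must be [4], [15], [9], [16], [8] and [16], respectively. In none of these rows does u also precede C.

### Case 3: the period has q ≥ 1 special blocks, each complete at least twice

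Let B₁,…,B_n be the complete special blocks of I. Then n ≥ 2q and B_{i+q} = B_i. Consider the n−1 transitions between them. Each has a translate by p or −p among them, with one possible exception: the transition from B_q to B_{q+1} when n = 2q.

**(a) All these transitions are default.** Then B₁ lies on a cycle of the default rule, so the period is a rotation of F₁₅ or G₆.

A maximal stretch of default transitions begins in a tail or at the start of a row. It then continues, if at all, into one occurrence of a row with base F_j or G_j, since every row begins with such a row when expanded. No tail contains a whole default cycle, so I reaches into that occurrence.

The default continuation of B₁ is periodic and agrees with the copied part of this occurrence. Hence I is its run, contradicting (2).

In the remaining cases some transition is marked. Let Z be the last group, in the order of Table 2, that contributes one.

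**(b) A marked transition from Z has a translate in I.** By (C), both copies belong to occurrences of the same row. So Z is not the group of rows 51–70, whose rows occur only once.

Rows of Z occur only in the copied parts of rows based on a rotation of Z. Each such copied part ends within a marked transition of a later group. No such transition lies between our two copies, so they lie in the same copied part.

There the transition occurs exactly once every |Z| letters. Thus p is a multiple of |Z|, and I is the run of the enclosing occurrence. This contradicts (2).

**(c) No marked transition from Z has a translate in I.** Then n = 2q, and the only transition from Z is B_q g B_{q+1}.

Let ℓ be the number of letters of I up to the end of B₁. Since I has no further complete special block on either side,

|I| < ℓ+2p and ℓ ≤ |B_q g B_{q+1}|.

The first inequality gives ℓ > p/2. In Table 2, marked transitions have |gB_{q+1}| ≤ 162 and |B_q| ≤ 24. Therefore

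p − |gB_{q+1}| < |gB_{q+1}| + 2|B_q| ≤ 210.

The left side is the distance from the end of B_{q+1} to the end of B_{2q}, and B_{2q} = B_q.

The transitions along this distance are default. Indeed, none comes from Z or a later group, and an earlier group cannot contribute until the next row has copied more than 700 letters.

So we have a marked transition BgC such that either B = C, or the default rule leads from C to B in fewer than 210 letters. Comparing Tables 1 and 2 gives exactly ten such transitions.

| row | transition | q | p |
|---|---|---|---|
| 10 | [22] [22] | 1 | 22 |
| 32 | [5] a [5] | 1 | 45 |
| 38 | [15] a [15] | 1 | 39 |
| 39 | [15] Ea [15] | 1 | 104 |
| 45 | [15] eEE [15] | 1 | 162 |
| 26 | [6] Ea [7] | 2 | 162 |
| 30 | [15] Ea [5] | 2 | 149 |
| 35 | [14] Eaa e₁₅ | 2 | 203 |
| 56 | [15] E [5] | 2 | 125 |
| 14 | [18] Ea [21] | 3 | 327 |

Each of them is impossible.

- In rows 14 and 26, the block B₁ would be e₁₅ and [3], respectively. In both cases B₁ ≠ B_{q+1}.
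- In rows 39, 45 and 56, comparing the texts that end at B₁ and B_{q+1} gives ℓ = 40, 16 and 22, respectively. In each case ℓ < p/2.
- In rows 10, 30, 32, 35 and 38, I is the repetition of period p listed in Table 3. It ends before the raised letter of the daggered block, so |I| < f(p).

All cases are contradictory, so z is free. By Proposition 8, z is a prefix of w_{≥5/2}. Its last letter, at position 767,195,407, is its only 3. This proves Theorem 1. ∎
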